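\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\ud}{u_\Delta}
\newcommand{\s}{\sigma}

\begin{document}
\title{Delta-unknotting number is not additive under connected sum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We construct pairs of knots $J,K$ whose Delta-unknotting numbers satisfy
$\ud(J\#K)<\ud(J)+\ud(K)$. The sum can even need fewer Delta-moves than either
summand. For example, $\ud(10_{132})=3$ while $\ud(4_1\#10_{132})=2$.
This settles the additivity problem for $\ud$, recently raised by Baader and
Lewark \cite{bl26}, in the negative.
\end{abstract}

\section{Introduction}\label{sec:intro}

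A \emph{$\Delta$-move} on a knot diagram carries one strand across the crossing
of two others, in the one situation where the third Reidemeister move is
forbidden: each of the three strands passes over the next. In braid notation it
exchanges the tangles $\s_1\s_2^{-1}\s_1$ and $\s_2\s_1^{-1}\s_2$, with no
condition on orientations. Matveev \cite{mat87} and Murakami and Nakanishi
\cite{mn89} showed that these moves, together with isotopy, untie every knot.
The least number needed for a knot $K$ is its \emph{$\Delta$-unknotting number}
$\ud(K)$. In Habiro's hierarchy of local moves \cite{hab00} the $\Delta$-move
comes directly after the crossing change, so $\ud$ is the next member of a
sequence of invariants that begins with the ordinary unknotting number $u$.

The main lower bound for $\ud$ comes from the coefficient $a_2(K)$ of $z^2$ in the
Conway polynomial. Okada \cite{ok90} proved that every $\Delta$-move changes
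$a_2$ by exactly $\pm1$. Hence
\begin{equation}\label{eq:okada}
\ud(K)\geq |a_2(K)|\qquad\text{and}\qquad \ud(K)\equiv a_2(K)\pmod 2 .
\end{equation}
Both $\ud$ and $a_2$ are unchanged by mirroring, and $a_2$ is additive under
connected sum. Untying the summands one at a time gives
$\ud(J\#K)\leq\ud(J)+\ud(K)$.

For $u$, the corresponding inequality was long expected to be an equality, until
Brittenham and Hermiller \cite{bh25} showed that $u(7_1\#\overline{7_1})\leq5$;
further examples are in \cite{bh26} and \cite{dkt26}. Prompted by this
discovery, Baader and Lewark \cite{bl26} turned to the same problem for $\ud$,
and remarked that the strength of Okada's bound could make a counterexample hard
to find.

\begin{question}\label{q:additivity}
Is $\ud(J\#K)=\ud(J)+\ud(K)$ for all knots $J$ and $K$?
\end{question}

The earlier results that we know of all point toward a positive answer. By
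\eqref{eq:okada}, equality holds whenever both summands satisfy $\ud=|a_2|$ and
their values of $a_2$ have the same sign. Nakamura, Nakanishi and Uchida
\cite{nnu98} proved that $\ud=a_2$ for torus knots, positive pretzel knots and
closed positive 3-braids, and Nakamura \cite{nak25},\cite{nak26} has computed
$\ud$ for families of two-bridge and Montesinos knots. Baader and Lewark
\cite{bl26} proved that
$\ud(J\#K)\geq\frac1{48m}(\ud(J)+\ud(K))$ when $J$ and $K$ are closures of
positive or negative braids on $m$ strands.

We show that the answer is no, and that tying a second knot into a given one can
make it strictly easier to untie.

\begin{theorem}\label{thm:main}
The $\Delta$-unknotting number is not additive under connected sum. For every
$n\geq1$ there are prime knots $J$ and $K$ with
$$\ud(J)=n,\qquad \ud(K)=2n+1,\qquad \ud(J\#K)=n+1 .$$
For $n=1$ they are the figure-eight knot and the knot $10_{132}$, so that
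$$\ud(4_1\#10_{132})=2<3=\ud(10_{132}).$$
\end{theorem}

In particular the inequality $\ud(J\#K)\geq\max\{\ud(J),\ud(K)\}$ is false, and
fails by arbitrarily large amounts. The same inequality for $u$ is posed as a
problem in \cite{lac16} and \cite{bh25}, and our results do not bear on it.
Indeed the knots in Theorem \ref{thm:main} have $u(J)=u(K)=1$, so
$u(J\#K)=2$ by Scharlemann's theorem that knots with $u=1$ are prime
\cite{scha85}.

Any knot with one of our summands in a shortest $\Delta$-unknotting sequence
inherits the failure of additivity. This gives the next two statements.

\begin{corollary}\label{cor:eight}
For every $m\geq3$ there is a prime knot $K$ with $\ud(K)=m$ and
$\ud(4_1\#K)=m-1$.
\end{corollary}

\begin{corollary}\label{cor:twobridge}
Let $J$ be a two-bridge knot, other than a trefoil, with Conway form
$C(2p_1,2q_1,\ldots,2p_g,2q_g)$ or $C(2p_1,-2q_1,\ldots,2p_g,-2q_g)$, where
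$g\geq 1$ and all $p_i,q_i$ are positive. Then there is a prime knot $K$ with
$\ud(K)=3$ and $\ud(J\#K)\leq\ud(J)+1$.
\end{corollary}

\noindent Up to mirroring, this covers the torus knots $T(2,2k+1)$ with $k\geq2$
and all nontrivial twist knots except the trefoil.

If composite summands are allowed, the sum can fall below both of them.

\begin{corollary}\label{cor:both}
For every $n\geq1$ there are knots $J$ and $K$ with $\ud(J)=3n-1$,
$\ud(K)=3n+1$ and $\ud(J\#K)\leq2n+2$. Thus
$\min\{\ud(J),\ud(K)\}-\ud(J\#K)$ can be arbitrarily large.
\end{corollary}

Baader and Lewark also ask whether $\ud$ is \emph{quasi-additive}, meaning that
$\ud(J\#K)\geq c\,(\ud(J)+\ud(K))$ for some $c>0$ and all $J,K$. We do not decide
this, but letting $n$ grow in Theorem \ref{thm:main} limits the constant.

\begin{corollary}\label{cor:constant}
Any such constant satisfies $c\leq1/3$.
\end{corollary}

Our strategy is that of Brittenham and Hermiller \cite{bh25}. One chooses
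summands on which a signed, additive lower bound is sharp and has opposite
signs. One then presents the sum by a non-minimal braid diagram, and begins with
a move that involves both summands. Finally, one spreads the result along
shortest unknotting sequences; our proofs of Corollaries \ref{cor:eight} and
\ref{cor:twobridge} copy their Gordian adjacency argument (see also
\cite[Lemma~4.1]{bh26}). Here $a_2$ takes the place of the signature, and their
computer search is replaced by an identity in the braid group. No computer
calculation is used in this paper.

\medskip

Section \ref{sec:proofs} contains the construction and the proofs. Section
\ref{sec:why} explains where the saving comes from, and Section \ref{sec:road}
lists what remains open. Section \ref{sec:verify} identifies the smallest example
in the knot tables and gives data for checking it independently.

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:eight},
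\ref{cor:twobridge} and \ref{cor:both}}\label{sec:proofs}

Braids are drawn vertically, strands are numbered from the left, and words are
read from bottom to top. The generator $\s_i$ is a positive crossing when its
two strands point the same way, and so a negative crossing when they point in
opposite directions. We use two standard facts. First, if $K'$ is obtained from
$K$ by changing a crossing of sign $e$, then
\begin{equation}\label{eq:skein}
a_2(K)-a_2(K')=e\cdot\ell ,
\end{equation}
where $\ell$ is the linking number of the two-component link obtained by
smoothing that crossing. Second, a $\Delta$-move amounts to inserting
$(\s_1\s_2^{-1})^{\pm3}$ on three parallel strands, and the braid relation gives
$\s_1^2\s_2^2\s_1^{-2}\s_2^{-2}=(\s_1\s_2^{-1})^3$. Therefore
\begin{equation}\label{eq:swap}
\text{exchanging adjacent factors $\s_i^{\pm2}$ and $\s_{i+1}^{\pm2}$ is one
$\Delta$-move,}
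\end{equation}
for any choice of the two signs.

\medskip

We begin with the first summand. For a pure 3-braid $w$, let $P(w)$ be the
two-bridge knot obtained by joining the bottom ends of strands 1 and 2, the top
ends of strands 2 and 3, and the top of strand 1 to the bottom of strand 3, all
without new crossings. We orient strands 1 and 3 upward and strand 2 downward.
For $n\in\mathbb Z$ put
$$J_n=P(\s_2^2\,\s_1^{2n}).$$
These are the twist knots: $J_1=3_1$, $J_2=5_2$, $J_{-1}=4_1$ and $J_{-2}=6_1$.
They are invertible, so their connected sums with other knots are unambiguous.
The following computation is of a familiar kind (compare
\cite{nnu98},\cite{nak25}); we include it because we will need the sequence of
moves as well as its length.

\begin{lemma}\label{lem:twobridge}
Fix $\delta=\pm1$, and let $w$ be a word in positive powers of $x=\s_2^2$ and
$y=\s_1^{2\delta}$. Let $N(w)$ be the number of pairs consisting of a letter $x$
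of $w$ and a later letter $y$. Then $a_2(P(w))=\delta N(w)$ and
$\ud(P(w))=N(w)$. In particular $a_2(J_n)=n$ and $\ud(J_n)=|n|$.
\end{lemma}

\begin{proof}
An initial $y$ or a final $x$ can be deleted by Reidemeister I moves, without
changing $N(w)$. Suppose that $w=w'y$, where $w'$ contains $k$ letters $x$. The
crossings of the last $y$ have sign $-\delta$. Changing one of them gives
$P(w')$. Smoothing it closes up strands 1 and 2 into one component, whose linking
number with the other component is $-k$. By \eqref{eq:skein},
$a_2(P(w))=a_2(P(w'))+\delta k$, and the formula for $a_2$ follows by induction.

Replacing a subword $xy$ by $yx$ is one $\Delta$-move by \eqref{eq:swap}, and
lowers $N(w)$ by one. When $N(w)=0$ the word is $y^ix^j$ and $P(w)$ is the
unknot. So $\ud(P(w))\leq N(w)$, and \eqref{eq:okada} gives equality.
\end{proof}

The second summand, the connected sum, and all the knots on the way to the
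unknot will be drawn in one common form, shown in Figure \ref{fig:L}. Let $\beta$
be a pure 5-braid and let $f\in\mathbb Z$. In a diagram of $\beta$, thicken
strands 3 and 4 into \emph{ribbons} lying flat in the plane of the diagram, and
keep only their edges $3^L,3^R$ and $4^L,4^R$. Complete the resulting seven
strands as follows.
\begin{itemize}
\item Below $\beta$, put $f$ full twists $\s^{2f}$ between $3^L$ and $3^R$. Then
join $2$ to $3^L$, $3^R$ to $4^L$, and $4^R$ to $1$.
\item Above $\beta$, put a \emph{clasp} $\s^{-2}$ between $3^R$ and $4^L$. Then
join $3^L$ to $3^R$, $4^L$ to $4^R$, and $2$ to $5$.
\item Join the top of strand 1 to the bottom of strand 5.
\end{itemize}
None of the joining arcs has any crossings. The result is a knot $L(\beta,f)$. It
depends only on the braid $\beta$ and not on the word, since the braid relations
keep the ribbons flat. We orient it so that $1,3^L,4^L,5$ point up and
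$2,3^R,4^R$ point down.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,thick]
\foreach \x in {0,1,2,2.7,3.7,4.4,5.4} {\draw (\x,0)--(\x,3.5);}
\draw (1,0) arc (180:360:0.5);
\draw (2.7,0) arc (180:360:0.5);
\draw (0,0) arc (180:360:2.2 and 1);
\draw (2,3.5) arc (180:0:0.35);
\draw (3.7,3.5) arc (180:0:0.35);
\draw (1,3.5) arc (180:0:2.2 and 0.9);
\draw (0,3.5) arc (0:180:0.45) -- (-0.9,0) arc (180:360:3.15 and 1.5);
\draw[fill=white] (1.8,0.15) rectangle (2.9,0.75);
\node at (2.35,0.45) {$\s^{2f}$};
\draw[fill=white] (-0.3,1) rectangle (5.7,2);
\node at (2.7,1.5) {$\beta$};
\draw[fill=white] (2.5,2.75) rectangle (3.9,3.35);
\node at (3.2,3.05) {$\s^{-2}$};
\node at (-0.2,2.35) {\scriptsize $1$};
\node at (0.8,2.35) {\scriptsize $2$};
\node at (1.75,2.35) {\scriptsize $3^L$};
\node at (2.45,2.35) {\scriptsize $3^R$};
\node at (3.45,2.35) {\scriptsize $4^L$};
\node at (4.15,2.35) {\scriptsize $4^R$};
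\node at (5.2,2.35) {\scriptsize $5$};
\end{tikzpicture}
\caption{The knot $L(\beta,f)$}\label{fig:L}
\end{center}
\end{figure}

It is helpful to regard ribbons 3 and 4 as a single ribbon, which runs up, across
and down again, and is interrupted at one point by the clasp. The clasp and the
twists can be slid freely along this ribbon.

\begin{lemma}\label{lem:moves}
Let $\beta$ be a pure 5-braid and let $f\in\mathbb Z$.
\begin{enumerate}
\item[(a)] Insert or delete a factor $\s_i^{\pm2}$ in a word for $\beta$, at a
place where exactly one of the two strands involved is a ribbon. This changes
$L(\beta,f)$ by one $\Delta$-move.
\item[(b)] $L(\s_2^2\beta,f+1)=L(\beta,f)$.
\item[(c)] $L(\beta\s_2^2,f)=L(\beta\s_4^2,f)$.
\item[(d)] $L(\beta,f)$ and $L(\beta,f+1)$ differ by one $\Delta$-move.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the well-known fact that a strand can be passed through a clasp by
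one $\Delta$-move \cite{mn89}. To see it, slide the clasp along the ribbon until
it lies just above the factor in question. Locally we then see four strands: the
ordinary strand, the two edges of the ribbon (which are joined by a cap above the
clasp), and the arc that hooks this cap. Draw the hooking arc on the side away
from the ordinary strand, and number the four strands starting from the ordinary
one. The factor now reads $X=(\s_1\s_2^2\s_1)^{\pm1}$, and the clasp above it
reads $\s_3^{\pm2}$. Since $\s_3$ commutes with $\s_1$, moving $X$ above the clasp
costs one $\Delta$-move, by \eqref{eq:swap}. There $X$ is a loop around the capped
ribbon, and it slips off over the cap.

(b) The factor $\s_2^2$ and one full twist of ribbon 3 together make a full twist
on the strands $2,3^L,3^R$. This is the product of a full twist of $2$ with $3^L$
and a loop of $3^R$ around that pair. Both are removed by isotopy, because $2$
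and $3^L$ are joined directly below.

(c) Slide the clasp out of the way. The top of the diagram then consists of two
nested arcs, namely the ribbon and the arc from 2 to 5. Carry the factor $\s_2^2$
over the top along these arcs. It is rotated by $180^\circ$ in the plane, and so
arrives as $\s_4^2$. Now return the clasp to its place.

(d) Combine (b) with (a).
\end{proof}

We will use five pure braids:
\begin{gather*}
A=\s_2^{-1}\s_1^2\s_2,\qquad
G=\s_4\s_3\s_2^2\s_3^{-1}\s_4^{-1},\qquad
H=\s_4\s_3^2\s_4^{-1},\\
E=\s_1\s_2^2\s_1,\qquad F=\s_4\s_3\s_2^2\s_3\s_4 .
\end{gather*}
In $A$, ribbon 3 loops around strand 1. In $G$ and $H$, strand 5 loops around
strand 2 and ribbon 3, respectively. In $E$, strand 1 loops around the pair
$2,3$, and in $F$, strand 5 loops around the triple $2,3,4$. Our second summand
is
$$K_n=L(A^n,\,n-1),\qquad n\in\mathbb Z .$$

\begin{lemma}\label{lem:K}
For all $m,f\in\mathbb Z$, the knot $L(A^m,f)$ has $u\leq1$, $a_2=-m-f$ and
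$\ud\leq|m|+|f|$. In particular $K_n$ is prime, $a_2(K_n)=1-2n$ and
$\ud(K_n)=|2n-1|$.
\end{lemma}

\begin{proof}
Changing one crossing of the clasp frees the two ribbons, which then retract and
leave the unknot. So $u\leq1$. The crossings of the clasp are positive. Smoothing
one of them gives a link with one component formed by $3^R$ and $4^L$. The twists
contribute $-f$ to the linking number, since $3^L$ and $3^R$ point in opposite
directions. In the same way the crossings of $3^R$ with strand 1 contribute
$-m$. The crossings of $3^R$ with strand 2 cancel in pairs, and there are no
other crossings between the components. By \eqref{eq:skein}, $a_2=-m-f$.

By Lemma \ref{lem:moves}(a), each factor $A^{\pm1}$ is removed by one
$\Delta$-move, and by (d) a further $|f|$ moves lead to $L(1,0)$. In that diagram
the arc joining $3^R$ to $4^L$ lies directly below the clasp and undoes it, so
$L(1,0)$ is the unknot.

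For $K_n$ the upper bound is $|n|+|n-1|=|2n-1|$, which agrees with
\eqref{eq:okada}. Since $a_2(K_n)$ is odd, $K_n$ is nontrivial. Hence
$u(K_n)=1$, and $K_n$ is prime by \cite{scha85}.
\end{proof}

The next two lemmas identify the two ends of our unknotting sequence.

\begin{lemma}\label{lem:sum}
$L(A^nG\,\s_1^{2n},\,n-1)=J_n\#K_n$.
\end{lemma}

\begin{proof}
In $G$, strand 5 travels to strand 2 and back on the same side of both ribbons,
and $\s_1^{2n}$ does not involve the ribbons at all. So the tops of the ribbons,
with their clasp, can be pulled down until they lie just above $A^n$ and below
$G$. The part of the diagram consisting of $A^n$, the ribbons, and the three
short arcs at the bottom is now a tangle with only two ends, on strands 1 and 2.
Joining these ends gives $L(A^n,n-1)=K_n$. Replacing the tangle by a trivial arc
gives $P(\s_2^2\s_1^{2n})=J_n$.
\end{proof}

\begin{lemma}\label{lem:unknot}
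$L(FE^n,0)$ is the unknot.
\end{lemma}

\begin{proof}
In both $F$ and $E$, strand 2 and ribbon 3 run side by side. Since $f=0$, the arc
joining $2$ to $3^L$ can be pushed up through the whole diagram, which erases
these two strands and leaves $3^R$ joined to $5$ at the top. Renumber the
remaining strands $1,3^R,4^L,4^R,5$ as $1,\ldots,5$. They form the braid
$$F\,\s_1^{2n}\,\s_2^{-2},$$
where the last factor is the clasp. The bottom arcs join $2$ to $3$ and $1$ to
$4$, the top arcs join $3$ to $4$ and $2$ to $5$, and the top of strand 1 is still
joined to the bottom of strand 5.

Carry $\s_2^{-2}$ over the two nested top arcs, as in Lemma \ref{lem:moves}(c). It
becomes $\s_4^{-2}$, which commutes with $\s_1$, so the braid becomes
$$\s_4\,(\s_3\s_2^2\s_3)\,\s_4^{-1}\,\s_1^{2n}.$$
The factor in parentheses is a loop around strands 2 and 3. These are joined at
the bottom, so the loop slips off, and $\s_4$ cancels $\s_4^{-1}$. Only
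$\s_1^{2n}$ remains. Strands 3 and 4 are now part of an arc without crossings
that joins the bottom ends of strands 1 and 2, so the knot is $P(\s_1^{2n})$,
which is trivial.
\end{proof}

We can now join the two ends.

\begin{proposition}\label{prop:main}
$\ud(J_n\#K_n)\leq|n|+1$ for every $n\in\mathbb Z$.
\end{proposition}

\begin{proof}
We need three consequences of the braid relations.
\begin{enumerate}
\item[(i)] Since $\s_3\s_2^2\s_3^{-1}=\s_2^{-1}\s_3^2\s_2$, we have
$G=\s_2^{-1}H\s_2$. As $H$ commutes with $\s_1^2$, it follows that $G$ commutes
with $A=\s_2^{-1}\s_1^2\s_2$.
\item[(ii)] The braid $GH=\s_4(\s_3\s_2^2\s_3)\s_4^{-1}$ commutes with $\s_2$, and
$GH\s_4^2=F$.
\item[(iii)] The braid $\s_2^2A=\s_2\s_1^2\s_2$ commutes with $\s_1$, and $E$
commutes with $\s_2$ and $\s_4$. Moreover
$(\s_2^2A)\,\s_1^2=(\s_1\s_2)^3=\s_2^2E$, and therefore
$$(\s_2^2A)^n\,\s_1^{2n}=\s_2^{2n}E^n .$$
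\end{enumerate}

By Lemma \ref{lem:sum} and (i),
\begin{equation}\label{eq:start}
J_n\#K_n=L(G\,A^n\,\s_1^{2n},\,n-1).
\end{equation}
The factor $\s_3^2$ in $H$ is a full twist of ribbon 3 with strand 5. So by Lemma
\ref{lem:moves}(a), one $\Delta$-move changes \eqref{eq:start} into
\begin{equation}\label{eq:middle}
L(GH\,A^n\,\s_1^{2n},\,n-1).
\end{equation}
Next insert a factor $\s_2^{\pm2}$ beside each of the $|n|$ factors $A^{\pm1}$.
Each is a full twist of ribbon 3 with strand 2, so $|n|$ further $\Delta$-moves
give
\begin{equation}\label{eq:end}
L(GH\,(\s_2^2A)^n\,\s_1^{2n},\,n-1).
\end{equation}
This knot is equal to
\begin{align*}
&L(\s_2^{2n-2}\,GH\,E^n\s_2^2,\,n-1) &&\text{by (ii) and (iii)}\\
&\quad=L(GH\,E^n\s_2^2,\,0) &&\text{by Lemma \ref{lem:moves}(b)}\\
&\quad=L(GH\,E^n\s_4^2,\,0) &&\text{by Lemma \ref{lem:moves}(c)}\\
&\quad=L(FE^n,\,0) &&\text{by (ii) and (iii),}
\end{align*}
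which is the unknot by Lemma \ref{lem:unknot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq1$ take $J=J_{-n}$ and $K=K_{-n}$. The knot $J$ is a nontrivial twist
knot, so it is prime with $u(J)=1$, and $K$ is prime by Lemma \ref{lem:K}. Lemmas
\ref{lem:twobridge} and \ref{lem:K} give
$$\ud(J)=n,\qquad a_2(J)=-n,\qquad \ud(K)=a_2(K)=2n+1 .$$
Thus $a_2(J\#K)=n+1$, and $\ud(J\#K)\geq n+1$ by \eqref{eq:okada}. Proposition
\ref{prop:main} gives the reverse inequality. Finally $J_{-1}=4_1$, and we show in
Section \ref{sec:verify} that $K_{-1}$ is $10_{132}$, up to mirroring. Since $4_1$
is amphichiral, the choice of mirror image does not matter.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eight}]
Let $K=L(A^{-1},1-m)$. By Lemma \ref{lem:K} and \eqref{eq:okada}, we have
$\ud(K)=a_2(K)=m$ and $u(K)=1$, so $K$ is prime. By Lemma \ref{lem:moves}(d),
$m-3$ moves turn $K$ into $L(A^{-1},-2)=K_{-1}$. Making these moves in the
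summand $K$ gives $\ud(4_1\#K)\leq(m-3)+2=m-1$. Equality holds because
$a_2(4_1\#K)=m-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twobridge}]
After mirroring if necessary, $J=P(w)$ with
$w=x^{p_1}y^{q_1}\cdots x^{p_g}y^{q_g}$ as in Lemma \ref{lem:twobridge}, where
$\delta=-1$ for the first Conway form and $\delta=1$ for the second. The moves in
the proof of that lemma lower $N(w)=\ud(J)$ one step at a time.

If $\delta=-1$, stop when $N=1$. After initial letters $y$ and final letters $x$
are deleted the word is $xy$, so the knot is $J_{-1}$. Hence
$\ud(J\#K_{-1})\leq(\ud(J)-1)+2$.

If $\delta=1$, then $N(w)\geq2$ because $J$ is not a trefoil, and we stop when
$N=2$. The word then reduces to $xy^2$ or $x^2y$. Rotating the diagram by
$180^\circ$ shows that $P(x^2y)=P(xy^2)=J_2$. Hence
$\ud(J\#K_2)\leq(\ud(J)-2)+3$.

Both $K_{-1}$ and $K_2$ are prime with $\ud=3$, by Lemma \ref{lem:K}.
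\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:both}]
Let $J=J_{-n}\#K_n$ and $K=K_{-n}\#J_n$. In each of these sums both summands have
$\ud=|a_2|$, and their values of $a_2$ have the same sign. So
$\ud(J)=n+(2n-1)$ and $\ud(K)=(2n+1)+n$. Regrouping the summands gives
$$J\#K=(J_{-n}\#K_{-n})\#(J_n\#K_n),$$
and Proposition \ref{prop:main} unties this knot in $2(n+1)$ moves.
\end{proof}

\section{How (and why) the examples work}\label{sec:why}

Brittenham and Hermiller make the signature cancel by pairing a knot with its
mirror image. That is not possible for $a_2$, which ignores mirroring, so our two
summands have to be different knots. The more serious difficulty is one of
direction. Take $n<0$. Since $a_2(J_n)=n$, any sequence that unties $J_n$ on its
own contains at least $|n|$ moves that raise $a_2$. The sequence in Proposition
\ref{prop:main} takes $a_2$ from $|n|+1$ to $0$ in $|n|+1$ moves, so every one of
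its moves lowers $a_2$. The twist knot is untied without any of the moves that it
would need alone.

This is easiest to understand by working backward from the unknot $L(FE^n,0)$. In
that diagram the clasp on the ribbon cancels the clasp of the twist knot. For the
cancellation to take place, the ribbon must accompany strands 1 and 2 through
their $n$ full twists, and so it winds $n$ times around the pair. Up to twisting
of the ribbon, this winding is the word $(\s_2^2A)^n$, whose letters $A$ and
$\s_2^2$ are loops around strand 1 and strand 2.

There are two ways to simplify such a word with $|n|$ moves. We can free the
ribbon from strand 1. Since $E=A\s_1^2$, this leads to $L(F\s_1^{2n},0)$, where
the ribbon retracts and leaves $J_n$; we recover a sequence that unties the twist
knot alone. Alternatively, we can free the ribbon from strand 2. Strands 1 and 2
point in opposite directions, so these moves have the opposite effect on $a_2$.
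They leave $A^n$, which is a coil around a \emph{single} strand.

A coil around a single strand can be slid along the knot, however many turns it
has. When it is slid back to the foot of the ribbon it becomes a connected
summand, and the only obstacle on the way is the clasp of the twist knot. Getting
past that obstacle has a cost which does not depend on $n$. In our diagram the
cost is the one move that removes $H$, and the summand which splits off is $K_n$.

\section{The road ahead}\label{sec:road}

Two questions of Baader and Lewark \cite{bl26} remain open. The first is
quasi-additivity. Our construction spends one move on each full twist of $J_n$,
and we have not found a way to improve on this.

\begin{question}
What is the infimum of $\ud(J\#K)/(\ud(J)+\ud(K))$ over all pairs of nontrivial
knots? By Corollary \ref{cor:constant} it is at most $1/3$. Is it positive?
\end{question}

The second asks whether a knot with $\ud=1$ must be prime. For $n\leq 0$ the bound
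in Proposition \ref{prop:main} is exact. For $n\geq2$ we have
$a_2(J_n\#K_n)=1-n$, so \eqref{eq:okada} leaves the two possibilities $n-1$ and
$n+1$. When $n=2$, the smaller value would give a composite knot with $\ud=1$.

\begin{question}
Is $\ud(J_n\#K_n)$ equal to $n-1$ or to $n+1$, for $n\geq2$?
\end{question}

The trefoil $J_1$ is missing from Corollary \ref{cor:twobridge} because the bound
$|n|+1$ gives no saving when $n=1$. For the ordinary unknotting number the trefoil
also needed separate treatment \cite{bh26},\cite{dkt26}.

\begin{question}
Is there a knot $K$ with $\ud(3_1\#K)<1+\ud(K)$?
\end{question}

Finally, the examples in Theorem \ref{thm:main} are as efficient as Okada's bound
permits. It would be interesting to know whether this can always be arranged.

\begin{question}
Given a knot $J$, is there a knot $K$ with $\ud(J\#K)=|a_2(J\#K)|$?
\end{question}

\section{Verification}\label{sec:verify}

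Number the seven strands of Figure \ref{fig:L} from 1 to 7, and write $s_i$ for
the generators of the 7-strand braid group. The twists become $s_3^{2f}$, the
clasp becomes $s_4^{-2}$, and the braids used above become
\begin{align*}
\s_1^2&\mapsto s_1^2, &
G&\mapsto s_6s_5s_4s_3\,s_2^2\,s_3^{-1}s_4^{-1}s_5^{-1}s_6^{-1},\\
\s_2^2&\mapsto s_2s_3^2s_2, &
H&\mapsto s_6s_5\,s_4s_3^2s_4\,s_5^{-1}s_6^{-1},\\
A&\mapsto s_2^{-1}s_3^{-1}\,s_1s_2^2s_1\,s_3s_2 . &&
\end{align*}
The bottom arcs join the pairs $(2,3)$, $(4,5)$, $(1,6)$, the top arcs join the
pairs $(3,4)$, $(5,6)$, $(2,7)$, and the top of strand 1 is joined to the bottom of
strand 7. This gives an explicit diagram for every knot in the unknotting
sequence.

\medskip

We first identify $K_{-1}=L(A^{-1},-2)$. Write $\cup_i$ and $\cap_i$ for an arc
joining strands $i$ and $i+1$ at the bottom and at the top, respectively. Slide
the twists up to the clasp. Then $K_{-1}$ is obtained from the two-string tangle
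$$S=\cup_2\;s_2^{-1}s_3^{-1}\,s_1^{-1}s_2^{-2}s_1^{-1}\,s_3s_2\;\cap_1 ,$$
formed on strands 1 to 4, by joining its two top ends to its two bottom ends with
a ribbon that carries the twists $\s^{-4}$ and the clasp. We have the isotopies
\begin{gather*}
\cup_2\,s_2^{-1}=\cup_2,\qquad \cup_2\,s_3^{-1}=\cup_3\,s_2,\\
s_2\,\cap_1=s_1^{-1}\,\cap_2,\qquad s_3\,\cap_2=s_2^{-1}\,\cap_3 .
\end{gather*}
Since $s_2$ commutes with $s_1s_2^2s_1$, the first two give
\begin{align*}
S&=\cup_3\;s_1^{-1}s_2^{-2}s_1^{-1}\,s_2s_3s_2\;\cap_1\\
 &=\cup_3\;s_1^{-1}\,(s_2^{-2}s_1^{-1}s_3s_2)\,s_3\;\cap_1 .
\end{align*}
The factors $s_1^{-1}$ and $s_3$ outside the parentheses are opposite half twists
in the two ends of the ribbon. They cancel when slid along it, because turning
the clasp over does not change it. By the last two isotopies, what remains of $S$
is
$$\cup_3\;s_2^{-2}s_1^{-2}s_2^{-1}\;\cap_3 .$$

Shade the resulting diagram in checkerboard fashion, with the ribbon shaded. Its
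Tait graph consists of three branches joining the shaded regions at the bottom
and top of this tangle. The crossings $s_2^{-1}$ give a positive double edge in
series with a positive single edge. The crossings $s_1^{-1}$ give two negative
edges in series. The ribbon gives four negative edges in series with a positive
double edge. These branches are rational tangles, with fractions
$$\frac1{\frac12+1}=\frac23,\qquad -\frac12,\qquad
\frac1{-4+\frac12}=-\frac27 .$$
So $K_{-1}$ is, up to mirroring, the Montesinos knot
$M(-\frac23,\frac12,\frac27)=M(\frac13,-\frac12,\frac27)$. This is the knot with
Conway notation $23,3,2-$, which is $10_{132}$ in Rolfsen's table \cite{rol76}.

\medskip

We close with a check on the sequence for $n=-1$; it is not needed for the
proofs. Give the seven bottom ends the Fox colors $(0,p,p,q,q,0,r)$, and let each
$s_i$ act on the colors of its two strands by $(x,y)\mapsto(2x-y,x)$. The three
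top arcs then impose the following linear relations.

\begin{center}
\begin{tabular}{c|l|c}
knot & relations & determinant\\ \hline
\eqref{eq:start} & $p+3q,\quad 5q,\quad 9p-8q+5r$ & $25$\\
\eqref{eq:middle} & $p-q+4r,\quad q-4r,\quad 5p-6q-5r$ & $29$\\
\eqref{eq:end} & $3p-11q-12r,\quad 4p-13q-12r,\quad p+5r$ & $1$
\end{tabular}
\end{center}

\noindent The first value is $\det(4_1)\det(10_{132})=5\cdot5$, and the last is the
determinant of the unknot. The residues $1,5,1$ modulo 8 agree with the parities
of the values $a_2=2,1,0$ along the sequence.

\end{document}
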